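\documentclass{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\area}{area}
\newcommand{\eps}{\varepsilon}
\newcommand{\chiK}{\widehat{\chi}_\beta}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Bl}{\mathcal{B}}

\begin{document}
\begin{center}
{\bf\Large Geometrically convergent representations\\[4pt]
for relaxation functions of glasses}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Kohlrausch susceptibility is approximated by explicit sums of Debye and
Cole-Cole terms with real weights and relaxation times. For every exponent
$0<\beta<1$, a sum of $N$ terms has relative error $O(e^{-cN})$ at all
frequencies, and the same coefficients reproduce the stretched exponential to
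within $O(e^{-cN})$ at all times. The known power series are not uniformly
accurate, and sums of exponentials are limited to $e^{-C\sqrt N}$. The gain
requires cancellation, and the amount is determined by matching upper and lower
bounds. For accuracy $e^{-L}$ the least number of Cole-Cole terms, with
arbitrary exponents, is of order $L^2$ for positive weights, $L\log L$ for
bounded signed weights, and $L$ for weights of size $e^{L}$. Geometric
convergence on the whole positive axis is also obtained for a large class of
$H$-functions.
\end{abstract}
PACS: 77.22.Gm, 61.20.Lc, 02.30.Gp, 02.30.Mv
\bigskip

Relaxation in glass forming materials is measured partly in time and partly in
frequency. Comparing the two kinds of data calls for fit functions that can be
evaluated in both domains. A relaxation function $f$ with $f(0)=1$ and its
normalized susceptibility are related by
\begin{equation}
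\widehat\chi(u)=1-u\int_0^\infty e^{-ut}f(t)\dd t ,
\label{pair}
\end{equation}
where real frequencies $\omega$ correspond to the boundary $u=-i\omega$ of the
right half plane. The Debye law $f(t)=e^{-t/\tau}$,
$\widehat\chi(u)=1/(1+u\tau)$ is elementary on both sides.

The laws used for broadened peaks are in general elementary on one side only.
In time one has the Kohlrausch function, written here in units of its
relaxation time,
\begin{equation}
f_\beta(t)=\exp(-t^\beta),\qquad 0<\beta<1 .
\end{equation}
In frequency one has the Havriliak-Negami susceptibility
\begin{equation}
\widehat\chi(u)=\bigl(1+(u\tau)^\alpha\bigr)^{-\gamma},
\qquad 0<\alpha\le1,\quad\gamma>0,
\label{HN}
\end{equation}
with the Cole-Davidson case $\alpha=1$ and the Cole-Cole case $\gamma=1$. The
Cole-Cole relaxation function is $E_\alpha(-(t/\tau)^\alpha)$, where
$E_\alpha(z)=\sum_{k\ge0}z^k/\Gamma(\alpha k+1)$. It is completely monotone
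(see the survey \cite{GMM}).

Hilfer \cite{Hil} expressed all these laws, in both domains, by $H$-functions
and tabulated their series. His high frequency series for the Kohlrausch
susceptibility is
\begin{equation}
\chiK(u)=\int_0^\infty e^{-ut}\beta t^{\beta-1}e^{-t^\beta}\dd t
=\sum_{k=1}^\infty r_k u^{-\beta k},\qquad
r_k=(-1)^{k+1}\frac{\Gamma(1+\beta k)}{k!}.
\label{series}
\end{equation}
Its partial sums are unbounded at $u=0$, and the low frequency series diverges.
Since then the passage from frequency to time has been treated by
hypergeometric functions for rational $\alpha$ \cite{Gor} and by geometrically
convergent contour quadrature \cite{WT,Gar}. The opposite passage is harder.
Wuttke \cite{Wut} computes accurate values of the Kohlrausch transform by
switching between the two series and a double exponential quadrature, which
does not give a single formula for both domains. Fits by one or two
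Havriliak-Negami terms \cite{AAC,Med} give such a formula, but their accuracy
is fixed. Sums of Debye terms \cite{MM} can be made arbitrarily accurate, but
they converge slowly. Indeed, a recent lower bound of Darrow
\cite[Theorem 3.1]{Dar}, applied to the rate distribution of $f_\beta$, shows
that uniform accuracy $e^{-L}$ needs at least $(1+o(1))L^2/(2\pi^2\beta)$ real
exponentials, whatever the signs and sizes of their weights.

The first aim of this paper is to show that $O(L)$ terms suffice once Cole-Cole
terms of exponent $\beta$ are admitted beside the Debye terms. The second is to
find the optimal order of the number of terms for a prescribed amount of
cancellation. The third is to extend the geometric rate to other
$H$-functions. That non-rational families can resolve branch points at a
geometric or nearly geometric rate is known from \cite{NT,ZS}, for
approximants that are not sums of relaxation laws. Global Pad\'e approximants
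to Mittag-Leffler functions \cite{SFK} are close in spirit to the third aim.

The method works on the Mellin transform. The $H$-function
$H=H^{m,n}_{p,q}$ with $A_i,B_i>0$ and, in this paper, real $a_i,b_i$ is
\cite{Fox}
\begin{equation}
H(z)=\frac1{2\pi i}\int\eta(s)z^{-s}\dd s,\qquad
\eta(s)=\frac{\prod_{i=1}^m\Gamma(b_i+B_is)\prod_{i=1}^n\Gamma(1-a_i-A_is)}
{\prod_{i=n+1}^p\Gamma(a_i+A_is)\prod_{i=m+1}^q\Gamma(1-b_i-B_is)} .
\label{Hdef}
\end{equation}
All contours below are vertical lines, and $s=\sigma+iv$. The integral in
\eqref{series} gives
\begin{equation}
\eta_\beta(s)=\int_0^\infty\chiK(u)u^{s-1}\dd u=\Gamma(s)\Gamma(1-s/\beta),
\qquad 0<\sigma<\beta ,
\label{etaK}
\end{equation}
while $1/(1+u^\alpha)$ has the transform $\pi/(\alpha\sin(\pi s/\alpha))$ for
$0<\sigma<\alpha$. Thus Debye terms can carry the poles of $\eta_\beta$ at
$0,-1,-2,\dots$, and Cole-Cole terms with $\alpha=\beta$ can carry those at
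$\beta,2\beta,\dots$. Separating the two sequences leaves two entire
transforms, and hence two distributions of rates without power law tails.

The separation is a Mellin version of the Borel-Ritt construction by truncated
Laplace transforms \cite{Bal}. Put $\rho=\beta/(1-\beta)$. For a free real
parameter $y_0$ let
\begin{equation}
\mu=\max(1,e^{-\rho y_0}),\qquad \ell=\max(0,y_0),\qquad
w(s)=\frac{K_{6s/\beta}(\mu)}{K_0(\mu)},
\end{equation}
where $K$ is the modified Bessel function. Note that
$y_0=\ell-\rho^{-1}\log\mu$. Define
\begin{gather}
\Phi(s)=w(s)\sum_{k=1}^\infty
\frac{r_k\,e^{(s-\beta k)y_0}}{w(\beta k)\,(\beta k-s)},\label{Phi}\\
G_1(s)=\frac{\sin\pi s}{\pi}\bigl(\eta_\beta(s)-\Phi(s)\bigr),\qquad
G_\beta(s)=\frac{\beta\sin(\pi s/\beta)}{\pi}\,\Phi(s),\\
g_\alpha(y)=\frac1{2\pi i}\int G_\alpha(s)e^{-sy}\dd s,
\qquad\alpha\in\{1,\beta\}.\label{g}
\end{gather}
The estimates are written with the abbreviation
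\begin{equation}
\psi_\mu(\sigma)=\mu+|\sigma|\log(2+|\sigma|/\mu).
\end{equation}
The letters $c,C$ denote positive constants that depend only on $\beta$, unless
stated otherwise. They may change from line to line if they carry no number.

\begin{theorem}\label{T1}
For every real $y_0$ the functions $g_1,g_\beta$ are real on the real axis and
analytic on the strip $|\Ima y|\le d=(1-\beta)/2$. On this strip
\begin{equation}
|g_\alpha(y_0+y)|\le
\exp\bigl\{C[\psi_\mu(\sigma)+\ell\sigma]-\sigma|\Rea y|\bigr\}
\qquad\text{for all }\sigma\ge0 .
\label{gbound}
\end{equation}
For $\Rea u\ge0$ and $t\ge0$,
\begin{equation}
\chiK(u)=\sum_{\alpha\in\{1,\beta\}}\int_{-\infty}^\infty
\frac{g_\alpha(y)\dd y}{1+(ue^{-y})^\alpha},\qquad
f_\beta(t)=\sum_{\alpha\in\{1,\beta\}}\int_{-\infty}^\infty
g_\alpha(y)E_\alpha\bigl(-(te^{y})^\alpha\bigr)\dd y .
\label{exact}
\end{equation}
\end{theorem}

Taking $\sigma=e^{c|y|}$ with small $c$ shows that both distributions decay
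double exponentially. Sampling \eqref{exact} on a grid gives the finite sums
of Table \ref{tab1}. They are instances of the general Cole-Cole sum and its
partner under \eqref{pair},
\begin{equation}
S(u)=\sum_{j=1}^N\frac{W_j}{1+(u\tau_j)^{\alpha_j}},\qquad
f_S(t)=\sum_{j=1}^N W_jE_{\alpha_j}\bigl(-(t/\tau_j)^{\alpha_j}\bigr),
\label{sum}
\end{equation}
where \eqref{pair} is applied term by term. Here $W_j\in\mathbb R$, $\tau_j>0$
and $0<\alpha_j\le1$ are arbitrary. Cancellation is measured by the
\emph{negative weight} $\sum_j\max(0,-W_j)$. Let $N(\eps,\nu)$ be the least $N$
for which some sum \eqref{sum} has negative weight at most $\nu$ and satisfies
$|\chiK-S|\le\eps$ at all real frequencies. By the maximum principle the last
inequality then holds for all $\Rea u\ge0$. The main result is the following.

\begin{theorem}\label{T2}
Let $0<\beta<1$, $L=\log(1/\eps)$ and
\begin{equation}
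\Omega=\log\left(2+\frac{L}{\log(1+\nu+\eps)}\right).
\end{equation}
{\rm(a)} There is $\eps_0=\eps_0(\beta)>0$ such that $N(\eps,\nu)\le CL\Omega$
for all $\eps\le\eps_0$ and $\nu\ge0$. For $\nu\ge\eps/2$ this bound is
achieved by a sum from Table \ref{tab1} that satisfies
\begin{equation}
|\chiK(u)-S(u)|\le\tfrac12\eps\,|\chiK(u)|\quad(\Rea u\ge0),\qquad
|f_\beta(t)-f_S(t)|\le\tfrac12\eps\quad(t\ge0).
\label{err}
\end{equation}
For $\nu<\eps/2$ it is achieved by deleting the negative terms of such a sum,
and the absolute error is at most $\eps$ in both domains.

\noindent
{\rm(b)} For every $\lambda\ge1$ there are $c,\eps_0>0$, depending on $\beta$
and $\lambda$, such that $N(\eps,\nu)\ge cL\Omega$ for all $\eps\le\eps_0$ and
$0\le\nu\le\eps^{-\lambda}$.
\end{theorem}

Table \ref{tab2} lists the principal regimes. No arithmetic condition on
$\beta$ is needed. A finite Debye sum is $O(1/u)$ at infinity, so it cannot
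satisfy the relative bound in \eqref{err} for any number of terms.

For a general $H$-function with $m,n\ge1$, the poles of the numerator in
\eqref{Hdef} form $m$ descending progressions $-(b_i+k)/B_i$ and $n$ ascending
progressions $(1-a_i+k)/A_i$, $k=0,1,\dots$. Let $s_-$ be the largest point of
the former and $s_+$ the smallest point of the latter, and put
\begin{equation}
a^*=\sum_{i\le m}B_i+\sum_{i\le n}A_i-\sum_{i>m}B_i-\sum_{i>n}A_i,\qquad
\Delta=\sum_{i=1}^qB_i-\sum_{i=1}^pA_i .
\end{equation}
The building blocks are now powers times functions of the form \eqref{HN}, with
an unrestricted exponent $\kappa>0$:
\begin{equation}
k(z)=z^{-s_1}(1+z^\kappa)^{-(s_2-s_1)/\kappa}.
\label{kernel}
\end{equation}

\begin{theorem}\label{T3}
Assume $a^*>0$ and $s_-<s_+$, and take the contour in \eqref{Hdef} between
$s_-$ and $s_+$. Assume that, for some $C$, points $s,s'$ of different
progressions satisfy $|s-s'|\ge e^{-C(1+|s|)}$; this is automatic for $m=n=1$.
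Then for every $N$ there is a real linear combination $S_N$ of at most $N$
functions $k(z\tau)$, with $\tau>0$ and $k$ from Table \ref{tab3}, such that
\begin{equation}
|H(z)-S_N(z)|\le Ce^{-cN}\min(z^{-s_-},z^{-s_+})\qquad\text{for all }z>0 .
\end{equation}
The constants depend only on the parameters of $H$.
\end{theorem}

This covers every non-elementary entry in the tables of \cite{Hil}. For the
Havriliak-Negami relaxation function, $\Gamma(\gamma)(1-f)$ is the $H$-function
of $z=(t/\tau)^\alpha$ with
$\eta(s)=\Gamma(\gamma+s)\Gamma(-s)/\Gamma(1-\alpha s)$. Hence $a^*=2-\alpha$,
$s_-=-\gamma$, $s_+=0$, and the error is at most $Ce^{-cN}\min(1,z^\gamma)$.

The proofs use two standard estimates, put here in the uniform form required.

\begin{lemma}\label{L1}
Let $D(s)$ be the minimum of $1$ and the distance from $s$ to
$\{0,-1,-2,\dots\}$. For every $\theta>0$ there is $C_\theta$ such that, for all
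$\mu\ge1$ and all $s$ with $D(s)>0$,
\[
\Bigl|\log\bigl(D(s)|\Gamma(s)|\bigr)-\sigma\log\mu+\frac\pi2|v|\Bigr|
\le\theta|v|+C_\theta\psi_\mu(\sigma).
\]
\end{lemma}

\begin{proof}
Stirling's formula for $\sigma\ge1/2$ and the reflection formula for
$\sigma<1/2$ give
\[
\log\bigl(D(s)|\Gamma(s)|\bigr)
=\sigma\log(1+|s|)-\frac\pi2|v|+O\bigl(|\sigma|+\log(2+|s|)\bigr).
\]
The remainder has the required size. It remains to bound
$|\sigma\log((1+|s|)/\mu)|$ for $\sigma\ne0$. If $1+|s|\le\mu$, this is at most
$|\sigma|\log(\mu/|\sigma|)\le\mu$. Otherwise it is at most
$|\sigma|\log(2+|\sigma|/\mu)+|\sigma|\log(1+|v|/|\sigma|)$, and the last term
is at most $\theta|v|/2+C_\theta|\sigma|$.
\end{proof}

\begin{lemma}\label{L2}
Let $d,\Lambda>0$, $L\ge3$ and $I\ge1$. Let $F$ be analytic for $|\Ima y|<d$,
with
\[
|F(y)|\le\min\bigl\{e^{\Lambda L-|\Rea y|},\ e^{\Lambda LI-L|\Rea y|/2}\bigr\}.
\]
Put $h=2\pi d/((\Lambda+3)L)$ and $J=\lceil2(\Lambda+3)I/h\rceil$. Then
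$\bigl|\int_{\mathbb R}F-h\sum_{|j|\le J}F(jh)\bigr|\le e^{-2L}$.
\end{lemma}

\begin{proof}
If an analytic function tends to zero uniformly in the strip and has $L^1$ norm
at most $M$ on each horizontal line, its infinite trapezoidal sum has error at
most $2M/(e^{2\pi d/h}-1)$ \cite[Theorem 5.1]{TW}. With $M=2e^{\Lambda L}$ this
is at most $8e^{-3L}$. The terms with $|j|>J$ contribute at most
$2\int_{Jh}^\infty e^{\Lambda LI-Ly/2}\dd y\le4e^{-3L}$.
\end{proof}

The size of the series \eqref{series} is governed by the decreasing function
$V(y)=\sum_{k\ge1}|r_k|e^{-\beta ky}$. By Stirling's formula its $k$th term lies
between $(ce^{-\rho y}/k)^{(1-\beta)k}$ and $(Ce^{-\rho y}/k)^{(1-\beta)k}$.
Summing the upper bounds, and keeping the largest lower bound, gives
\begin{equation}
\begin{gathered}
V(y)\le Ce^{-\beta y}\quad(y\ge0),\qquad
\log V(y)\le C_1e^{-\rho y}\quad(y\le0),\\
\log V(y)\ge c_1e^{-\rho y}\quad(y\le-C).
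\end{gathered}
\label{V}
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
The formula $K_z(\mu)=\frac12\int_{\mathbb R}e^{z\xi-\mu\cosh\xi}\dd\xi$ shows
that $w$ is entire and that $w\ge1$ on the real axis. Moving the path to
$\Ima\xi=\pm\pi/3$ gives
$|K_z(\mu)|\le e^{-\pi|\Ima z|/3}K_{|\Rea z|}(\mu/2)$. Also
$K_0(\mu)\ge e^{-2\mu}$, and for $r\ge0$
\[
K_r(\mu/2)\le\int_0^\infty e^{r\xi-\mu e^\xi/4}\dd\xi
\le\sup_{x\ge1}x^{r+1}e^{-\mu x/4}\le\bigl(1+4(r+1)/\mu\bigr)^{r+1}.
\]
Hence $|w(s)|\le\exp\{C\psi_\mu(\sigma)-2\pi|v|/\beta\}$. By \eqref{V},
$V(y_0)\le e^{C\mu-\beta\ell}$. Outside the discs $|s-\beta k|<\beta/4$,
$k\ge1$, it follows that
\begin{equation}
|e^{-sy_0}\Phi(s)|\le\frac4\beta V(y_0)|w(s)|
\le\exp\{C\psi_\mu(\sigma)-\beta\ell-2\pi|v|/\beta\}.
\label{Phibound}
\end{equation}
Both $\Phi$ and $\eta_\beta$ have the principal part $r_k/(\beta k-s)$ at
$s=\beta k$. The other poles of $\eta_\beta$ are simple and lie at zeros of
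$\sin\pi s$. Therefore $G_1$ and $G_\beta$ are entire.

Let $G_0(s)=\pi^{-1}\eta_\beta(s)\sin\pi s=\Gamma(1-s/\beta)/\Gamma(1-s)$.
Apply Lemma \ref{L1} to both Gamma functions, using $1/\beta-1=1/\rho$ and
$2d<\pi/(2\rho)$. Outside the discs this gives
\[
|G_0(s)|\le\mu^{-\sigma/\rho}\exp\{C\psi_\mu(\sigma)-2d|v|\}.
\]
The power of $\mu$ is cancelled by
$|e^{-sy_0}|=\mu^{\sigma/\rho}e^{-\sigma\ell}$. Both sine factors are bounded by
$e^{\pi|v|/\beta}$, so together with \eqref{Phibound} one obtains
\[
|e^{-sy_0}G_\alpha(s)|\le\exp\{C[\psi_\mu(\sigma)+\ell|\sigma|]-2d|v|\},
\qquad\alpha\in\{1,\beta\}.
\]
The maximum principle extends this bound into the discs, since $\sigma$ varies
by a factor of at most $5/3$ on each of them. The contour in \eqref{g} may thus
be placed at $\Rea s=\pm\sigma$, with the sign of $\Rea y$. This proves
analyticity and \eqref{gbound}. The functions $g_\alpha$ are real because
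$G_\alpha(\bar s)=\overline{G_\alpha(s)}$.

For $0<\sigma<\beta$, the right side of the first identity in \eqref{exact} has
the Mellin transform
\[
\frac{\pi G_1(s)}{\sin\pi s}+\frac{\pi G_\beta(s)}{\beta\sin(\pi s/\beta)}
=\eta_\beta(s).
\]
The identity follows for $u>0$, and for $\Rea u\ge0$ by analyticity and
continuity. At $u=0$ it gives $\int(g_1+g_\beta)=1$. The second identity now
follows from \eqref{pair} and uniqueness of the Laplace transform.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(a)]
By Pollard's theorem \cite{Pol}, $f_\beta(t)=\int g_0(y)\exp(-te^y)\dd y$ with
a continuous probability density $g_0$. By \eqref{etaK} its transform is
$\int e^{sy}g_0(y)\dd y=G_0(s)$ for $\sigma<\beta$. Invert
$G_1-G_0=-\pi^{-1}\Phi\sin\pi s$ and $G_\beta$ along $\sigma=\pm\beta/2$. For
real $y$, the bound \eqref{Phibound} gives
\[
|(g_1-g_0)(y_0+y)|+|g_\beta(y_0+y)|\le e^{C\mu-\beta\ell-\beta|y|/2}.
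\]
Since $g_0\ge0$, every sum in Table \ref{tab1} with $h\le1$ has negative weight
at most $e^{C_2\mu-\beta\ell}$, for some $C_2\ge1$.

Put $\nu'=\min\{1/\eps,\max\{\nu,\eps/2\}\}$ and determine $y_0$ from
\begin{equation}
C_2\mu-\beta\ell=\log\nu' .
\label{choice}
\end{equation}
This is possible because the left side decreases continuously from $+\infty$ to
$-\infty$ as $y_0$ increases. Let $I=\ell+\log(2+L/\mu)$. If $y_0\le0$, then
$\ell=0$, $\mu\le L$, and $\mu$ is comparable to $\log(1+\nu')$. If $y_0>0$,
then $\mu=1$, $\ell\le CL$, and $\log(1+\nu')$ is comparable to
$e^{-\beta\ell}$. In both cases
\[
|y_0|\le CL,\qquad
1\le I\le C\log\Bigl(2+\frac L{\log(1+\nu')}\Bigr)\le C\Omega .
\]

For $\alpha\in\{1,\beta\}$ let $\varphi(y)$ be either of the functions
\[
\frac{(1+|u|)^\beta}{1+(ue^{-y})^\alpha},\qquad
E_\alpha\bigl(-(te^y)^\alpha\bigr).
\]
Then $|\varphi(y)|\le2e^{|\Rea y|}$ for $|\Ima y|\le d$. For the first function
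this follows from $(1+|u|)^\beta\le1+|u|^\alpha$ and from $|1+z|\ge(1+|z|)/2$
for $|\arg z|\le2\pi/3$. The second has modulus at most $1$, because
$E_\alpha(-t^\alpha)$ is the Laplace transform of a probability measure.

Use \eqref{gbound} with $\sigma=2$ and with $\sigma=L$, noting that
$\psi_\mu(L)+\ell L\le2LI$. It shows that
$F(y)=g_\alpha(y_0+y)\varphi(y_0+y)$ satisfies the hypothesis of Lemma
\ref{L2}, with $\Lambda$ depending only on $\beta$. The resulting sum has
$4J+2\le CL\Omega$ terms and negative weight at most $\nu'$. Its errors are at
most $2\eps^2(1+|u|)^{-\beta}$ in frequency and $2\eps^2$ in time.

As a positive mixture of Debye terms, $\chiK$ has no zeros for $\Rea u\ge0$.
With \eqref{series} this gives $c(1+|u|)^{-\beta}\le|\chiK(u)|\le1$, and
\eqref{err} follows for small $\eps$. If $\nu\ge\eps/2$, then $\nu'\le\nu$.
Otherwise $\nu'=\eps/2$, and deleting the negative terms changes $S$ and $f_S$
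by at most $\eps/2$.
\end{proof}

The lower bound rests on analytic continuation in $x=\log u$. A sum with few
terms has few poles, so it must stay close to $\chiK$ on most of a wide strip.
At low frequencies this conflicts with the growth of $\chiK$ unless the weights
are large. At high frequencies it conflicts with the branch point of $\chiK$ if
the weights are nearly positive. Counting poles by integrating the logarithm of
a Blaschke type product goes back to Newman \cite{New}, and is also used in
\cite{Dar}.

\begin{proof}[Proof of Theorem \ref{T2}(b)]
Constants may now depend on $\lambda$, and $\eps$ is small. Take a sum
\eqref{sum} with error at most $\eps$ and negative weight at most $\nu$.
Evaluation at $u=0$ gives $\sum|W_j|\le M$, where
$M=2+2\nu\le4\eps^{-\lambda}$. Put
\[
X(x)=\sum_{k\ge1}r_ke^{-\beta kx},\qquad
P_j(x)=\frac1{1+\tau_j^{\alpha_j}e^{\alpha_jx}},\qquad
P=\sum_jW_jP_j .
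\]
Then $|X-P|\le\eps$ for $|\Ima x|\le\pi/2$. The function $X$ is entire, and
\begin{equation}
|X(x)|\le V(\Rea x),\qquad X(\xi+i\pi/\beta)=-V(\xi)\quad(\xi\in\mathbb R).
\label{X}
\end{equation}
Let $R=9\pi/\beta$, and define $\xi_0$ by $C_1e^{-\rho(\xi_0-R)}=L/4$. Thus
$\xi_0=-\rho^{-1}\log L+O(1)$. By \eqref{V} there is $\vartheta\in(0,1/4]$,
depending only on $\beta$, such that
\begin{equation}
|X(x)|\le\eps^{-1/4}\quad(\Rea x\ge\xi_0-R),\qquad
V(\xi)\ge\eps^{-2\vartheta}\quad(\xi_0\le\xi\le\xi_0+1).
\label{Xsize}
\end{equation}

Let $T=\lambda R/\vartheta$, and let $\mathcal P_j$ be the set of poles of $P_j$
in $|\Ima x|\le2T$. It has at most $1+2T/\pi$ elements. For $|\Ima x|\le T$,
\begin{equation}
|P_j(x)|\le C\Bigl(1+\sum_{x'\in\mathcal P_j}|x-x'|^{-1}\Bigr).
\label{Pj}
\end{equation}
Indeed, $|P_j|\le1$ there if $\alpha_jT\le\pi/2$. Otherwise $\alpha_j$ is
bounded below, and one uses that $|1+e^z|$ is at least a constant times the
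minimum of $1$ and the distance from $z$ to the nearest zero. Define
\[
\Bl(x)=\prod_{j=1}^N\prod_{x'\in\mathcal P_j}\tanh\frac{\pi(x-x')}{12T}.
\]
For $|\Ima z|\le\pi/4$ one has $\tanh|\Rea z|\le|\tanh z|\le\min(1,C|z|)$.
Moreover $\log\coth|\xi|$ is integrable on $\mathbb R$. Hence, for
$|\Ima x|\le T$ and $|y|\le T$,
\begin{equation}
|\Bl(x)|\le1,\qquad|\Bl(x)P(x)|\le CM,\qquad
\int_{\mathbb R}\log\frac1{|\Bl(\xi+iy)|}\dd\xi\le CN .
\label{count}
\end{equation}
The function $\Bl P$ is analytic in this strip and bounded by $2$ on the real
axis. The three lines theorem gives
\begin{equation}
|\Bl P|\le CM^{R/T}\le C\eps^{-\vartheta}\qquad(|\Ima x|\le R).
\label{BP}
\end{equation}

Consider the upper half disc of radius $R$ about a real $\xi\ge\xi_0$. By
\eqref{Xsize} and \eqref{BP}, $|\Bl(X-P)|$ is at most $C\eps^{-1/4}$ there, and
it is at most $\eps$ on the diameter. The harmonic measure of the diameter at
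$\xi+iy$ is $1-(4/\pi)\arctan(y/R)$, which exceeds $1/2$ for $y\le R/3$. The two
constants theorem \cite{Ran} therefore yields
\begin{equation}
|\Bl(X-P)|\le C\eps^{3/8}\quad\text{on}\quad
\Pi=\{\Rea x\ge\xi_0,\ 0\le\Ima x\le3\pi/\beta\}.
\label{prop}
\end{equation}
Let $Z=\{x\in\Pi:|X(x)-P(x)|>\eps^{1/4}\}$. On $Z$ one has
$|\Bl|\le C\eps^{1/8}$. Integrating the last inequality of \eqref{count} over
$y$ gives
\begin{equation}
N\ge cL\area(Z).
\label{area}
\end{equation}
Three lower bounds will be derived from these estimates.

(i) On the segment $\xi+i\pi/\beta$, $\xi_0\le\xi\le\xi_0+1$, equations
\eqref{X}, \eqref{Xsize}, \eqref{BP} and \eqref{prop} give
$|\Bl|\eps^{-2\vartheta}\le|\Bl X|\le C\eps^{-\vartheta}$. Hence
$N\ge cL$ by \eqref{count}.

(ii) Let $U\subset\Pi$ be the unit disc about $\xi+i\pi/\beta$, where
\[
\xi_0+1\le\xi\le-\rho^{-1}\log(C_3\log M)
\]
and $C_3$ is large. By \eqref{Pj} the area integral $\int_U|P|$ is at most $CM$.
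On $U\setminus Z$ one has $|X|\le1+|P|$, and on all of $U$ one has
$\log|X|\le Ce^{-\rho\xi}$. Subharmonicity of $\log|X|$, Jensen's inequality and
\eqref{V} imply
\[
c_1e^{-\rho\xi}\le\log|X(\xi+i\pi/\beta)|
\le\log(1+CM)+Ce^{-\rho\xi}\area(U\cap Z).
\]
For large $C_3$ the first term on the right is at most $c_1e^{-\rho\xi}/2$.
Thus $\area(U\cap Z)\ge c$. Summing over disjoint discs gives
\[
\area(Z)\ge c\log(L/\log M)-C .
\]

(iii) Let $\delta=\nu+\eps$. The claim is that
$\area(Z)\ge c\log(1/\delta)-C$, so $\delta$ may be assumed small. For
$0<u\le1$ and $z=(u\tau_j)^{\alpha_j}$ put
\[
Q_j=1-\frac2{1+z}+\frac1{1+2^{\alpha_j}z}
=\frac{2z}{1+z}-\frac{2^{\alpha_j}z}{1+2^{\alpha_j}z}.
\]
Since $2^{\alpha_j}\le1+\alpha_j$,
\[
2\ge Q_j\ge(1-\alpha_j)\frac z{1+z}
\ge\frac u2(1-\alpha_j)\min(1,\tau_j^{\alpha_j}).
\]
Now $\sum W_jQ_j=S(0)-2S(u)+S(2u)$. By \eqref{series} the same combination for
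$\chiK$ equals
$\int_0^\infty(1-e^{-ut})^2\beta t^{\beta-1}e^{-t^\beta}\dd t\le Cu^2$. Therefore
$\sum|W_j|Q_j\le Cu^2+4\eps+4\nu$. The choice $u=\sqrt\delta$ gives
\begin{equation}
\sum_j|W_j|(1-\alpha_j)\min(1,\tau_j^{\alpha_j})\le C\sqrt\delta .
\label{nearDebye}
\end{equation}

Write $\nabla F(x)=F(x+2\pi i)-F(x)$. Let $U$ now be the unit disc about a real
$\xi$ with $C_4\le\xi\le\frac18\log(1/\delta)$, where $C_4$ is large. For
$x\in U$ the number $z=\tau_j^{\alpha_j}e^{\alpha_jx}$ has positive real part,
so that
\[
|\nabla P_j(x)|
=\Bigl|(1-e^{2\pi i\alpha_j})\frac z{1+z}P_j(x+2\pi i)\Bigr|
\le Ce^\xi(1-\alpha_j)\min(1,\tau_j^{\alpha_j})\,|P_j(x+2\pi i)| .
\]
By \eqref{Pj} and \eqref{nearDebye},
$\int_U|\nabla P|\le Ce^\xi\sqrt\delta\le C\delta^{3/8}$. On the other hand,
$\nabla X$ has the nonzero leading term
$r_1(e^{-2\pi i\beta}-1)e^{-\beta x}$. Hence
$|\nabla X|\ge ce^{-\beta\xi}\ge c\delta^{1/8}$ on $U$. If $x\in U$ and
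$x+2\pi i\notin Z$, it follows that
\[
|\nabla P(x)|\ge c\delta^{1/8}-\eps^{1/4}-\eps\ge\tfrac12c\,\delta^{1/8}.
\]
Such points $x$ fill an area of at most $C\delta^{1/4}\le1$. So $Z$ covers an
area of at least $\pi-1$ in $U+2\pi i$, and summing over disjoint discs proves
the claim.

Insert (ii) and (iii) in \eqref{area}, and absorb the additive constants by
means of (i). The result is
\[
N\ge cL\max\{1,\ \log(L/\log M),\ \log(1/\delta)\}.
\]
Since $\log(1+\delta)\ge c\min(1,\delta)\log M$, this maximum is at least
$c\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Constants now depend on the parameters of $H$. Number the progressions by
$i=1,\dots,m+n$. Let $k_i$ be the corresponding kernel in Table \ref{tab3}, and
let $k_0$ be the kernel in the last row. The Mellin transform of \eqref{kernel}
is
\[
\widehat k(s)=\frac{\Gamma((s-s_1)/\kappa)\,\Gamma((s_2-s)/\kappa)}
{\kappa\,\Gamma((s_2-s_1)/\kappa)},\qquad s_1<\sigma<s_2 .
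\]
Thus $1/\widehat k_i$ is entire, and for $i\ge1$ it vanishes on the $i$th
progression.

Take a large $L$ such that $\pm L$ have distance at least $c$ from all
progressions. Every unit interval contains such a number. Put
$y_0=\Delta\log L$. For $|\sigma|\le L$, Lemma \ref{L1} with $\mu=L$ gives
\begin{equation}
|e^{-sy_0}\eta(s)|\le\frac{e^{CL-3\pi a^*|v|/8}}{\prod_{i\ge1}D_i(s)},\qquad
\frac1{|\widehat k_i(s)|}\le e^{CL+(\pi/\kappa_i+\pi a^*/16)|v|},
\label{etabound}
\end{equation}
where $D_i(s)$ is the minimum of $1$ and the distance to the $i$th progression.
By the separation hypothesis the poles $s'$ of $e^{-sy_0}\eta(s)$ with $|s'|<L$
are simple, and their residues satisfy $|\operatorname{res}(s')|\le e^{CL}$.
Define
\[
\Phi_i(s)=\sum_{s'}\operatorname{res}(s')\frac{e^{(s^2-s'^2)/L}}{s-s'}
\quad(i\ge1),\qquad
\Phi_0(s)=e^{-sy_0}\eta(s)-\sum_{i\ge1}\Phi_i(s),
\]
where $s'$ runs over the $O(L)$ such poles in the $i$th progression.

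Each quotient $\Phi_i/\widehat k_i$, $i\ge0$, is analytic for $|\sigma|\le L$.
On the lines $\sigma=\pm L$, and in the part $|v|\ge1$ of the strip, one has
$|\Phi_i|\le e^{CL-v^2/L}$ for $i\ge1$. Use \eqref{etabound}, the value
$\pi/\kappa_0=\pi a^*/4$, and the inequality $v^2/L\ge2Y|v|-Y^2L$ with a large
constant $Y$. On the same set they give
\[
|\Phi_i(s)/\widehat k_i(s)|\le e^{CL-\pi a^*|v|/16}\qquad(i\ge0).
\]
By the maximum principle this holds in the whole strip, with a larger $C$.

Fix $d>0$ with $d\le\pi a^*/32$ and $d\kappa_i\le\pi/2$ for all $i$. Shifting
the contour to $\sigma=\pm L$ shows that
\[
\phi_i(y)=\frac1{2\pi i}\int\frac{\Phi_i(s)}{\widehat k_i(s)}e^{-sy}\dd s
\quad\text{satisfies}\quad
|\phi_i(y)|\le e^{CL-L|\Rea y|}\quad(|\Ima y|\le d).
\]
These functions are analytic in the strip and real on the real axis. Comparing
Mellin transforms for $s_-<\sigma<s_+$ gives
\[
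H(z)=\sum_{i=0}^{m+n}\int_{-\infty}^\infty\phi_i(y)\,k_i(ze^{-y_0-y})\dd y .
\]
Each kernel has $s_1\le s_-$ and $s_2\ge s_+$, and
$|1+\zeta|\ge\max(1,|\zeta|)$ for $\Rea\zeta\ge0$. Hence, for $|\Ima y|\le d$,
\[
|k_i(ze^{-y_0-y})|\le e^{C(|y_0|+|\Rea y|)}\min(z^{-s_-},z^{-s_+}).
\]
After division by this minimum, each integrand satisfies the hypothesis of
Lemma \ref{L2} with $I=1$, uniformly in $z$. So $O(L)$ terms give an error of at
most $(m+n+1)e^{-2L}\min(z^{-s_-},z^{-s_+})$. Taking $L$ proportional to $N$
proves the theorem for large $N$. For bounded $N$ take $S_N=0$, since the last
two displays also give $|H(z)|\le C\min(z^{-s_-},z^{-s_+})$.
\end{proof}

In summary, the separate low and high frequency series for the Kohlrausch law
can be replaced by one sum of Debye and Cole-Cole terms that converges uniformly
and geometrically in both domains. Its length has the optimal order among all
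Cole-Cole sums, for every level of cancellation up to a fixed power of $1/\eps$.
The same separation of poles yields uniform geometric representations for the
other $H$-functions of glassy relaxation. The constants have not been optimized
and no numerical tests are reported, so no claim is made about the accuracy at
which the new sums overtake Debye sums in practice. The exact constants, and
lower bounds for sums of general Havriliak-Negami terms, remain open.

\clearpage
\renewcommand{\arraystretch}{2.2}

\begin{table}[h]
\caption{Finite representation of the Kohlrausch law. Each term is multiplied by
its weight, and both rows are summed over $|j|\le J$. Here $y_j=y_0+jh$ and
$\tau_j=e^{-y_j}$. The functions $g_1,g_\beta$ are given by
\eqref{Phi}--\eqref{g}, the center $y_0$ by \eqref{choice}, and $h,J$ by Lemma
\ref{L2}.}
\label{tab1}
\centering
\begin{tabular}{|l|c|c|c|}
 & weight & term of $S(u)$ & term of $f_S(t)$\\ \hline
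Debye & $h\,g_1(y_j)$ & $\dfrac1{1+u\tau_j}$ & $\exp(-t/\tau_j)$\\[4pt] \hline
Cole-Cole & $h\,g_\beta(y_j)$ & $\dfrac1{1+(u\tau_j)^\beta}$
 & $E_\beta(-(t/\tau_j)^\beta)$\\[4pt]
\end{tabular}
\end{table}

\begin{table}[h]
\caption{Exact order of the least number of Cole-Cole terms for the Kohlrausch
susceptibility at accuracy $\eps=e^{-L}$, from Theorem \ref{T2}.}
\label{tab2}
\centering
\begin{tabular}{|l|c|c|}
negative weight allowed & order of $N(\eps,\nu)$ & error with $N$ terms\\ \hline
$\nu=0$ & $L^2$ & $\exp(-c\sqrt N)$\\ \hline
any fixed $\nu>0$ & $L\log L$ & $\exp(-cN/\log N)$\\ \hline
$\nu=\eps^{-\lambda}$, any fixed $\lambda>0$ & $L$ & $\exp(-cN)$\\
\end{tabular}
\end{table}

\begin{table}[h]
\caption{Parameters of the $m+n+1$ kernels \eqref{kernel} in Theorem \ref{T3}.}
\label{tab3}
\centering
\begin{tabular}{|l|c|c|c|}
poles carried & $s_1$ & $s_2$ & $\kappa$\\ \hline
those of $\Gamma(b_i+B_is)$, $i\le m$ & $-b_i/B_i$ & $s_+$ & $1/B_i$\\ \hline
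those of $\Gamma(1-a_i-A_is)$, $i\le n$ & $s_-$ & $(1-a_i)/A_i$ & $1/A_i$\\ \hline
none & $s_-$ & $s_+$ & $4/a^*$\\
\end{tabular}
\end{table}

\end{document}
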